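\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\OS}{\mathcal O_S}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\uw}{\underline{w}}

\title[Characteristic monomials and the Poincar\'e series]{Reading the characteristic monomials of a quasi-ordinary hypersurface from its Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gonz\'alez P\'erez and Hernando: for an irreducible quasi-ordinary hypersurface singularity, the Poincar\'e series of the essential valuations and the normalized characteristic monomials determine each other. A single procedure recovers the monomials, whatever the dimension and the shape of the singular locus. It needs only the essential divisors over the origin and one divisor for each codimension one component of the singular locus, and it applies to every finite sequence of monomial valuations which contains these.
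\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasi-ordinary hypersurfaces and their invariants}

An irreducible germ $(S,0)\subset(\C^{d+1},0)$ of quasi-ordinary hypersurface has a parametrization by a fractional power series in $d$ variables. As for a plane branch, finitely many monomials of this series, the \emph{characteristic} ones, govern the geometry of the germ. Lipman \cite{Lipman} and Gau \cite{Gau} proved that, once normalized, they are equivalent to the embedded topological type. Popescu-Pampu \cite{PP} and Gonz\'alez P\'erez and Gonzalez-Sprinberg \cite{GG} later proved their analytic invariance without that topological classification, by means of the semigroup studied in \cite{GP-semigroup}.

\subsection{The Poincar\'e series of the essential divisors}

A divisor is \emph{essential} over the singular locus (resp.\ over $0$) if its center on every resolution of $S$ is an irreducible component of the preimage of $\Sing S$ (resp.\ of $0$). For quasi-ordinary hypersurfaces these divisors were described by Ishii \cite{Ishii} and Gonz\'alez P\'erez \cite{GP-nash} in their work on the Nash problem. Gonz\'alez P\'erez and Hernando \cite{GH} attached to them a Poincar\'e series $P_{(S,0)}$, with one variable for each divisor, and showed that it carries the same information as the normalized characteristic monomials.

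Their proof, the only one we know of, starts from an expression of $P_{(S,0)}$ as a quotient of products of binomials. They enumerate the essential divisors over the codimension two components of $\Sing S$, find the block structure and several ranks of a matrix formed from the valuations, and compute the multiplicities of the binomials (\cite[Lemma 6.5, Proposition 6.10, Lemma 7.6]{GH}; we refer throughout to the arXiv version). The monomials are then recovered separately in four situations: $d=2$, and $d>2$ with zero, one, or several divisors over codimension two components.

\subsection{Plan of the paper and results}

Our purpose is to give a simpler proof of their result (Theorem \ref{main} below).

\medskip
\noindent{\bf Theorem.} {\it The series $P_{(S,0)}$ and the normalized characteristic monomials of $(S,0)$ determine each other.}
\medskip

We keep from \cite{GH} the product formula and the idea of matching each factor of the numerator with a factor of the denominator. The enumeration, the rank and multiplicity computations and the four cases all disappear, for the following reason. If $S\cap\{x_i=0\}$ lies in $\Sing S$, the exponents of $x_i$ are read off from one valuation, as in \cite{PP} and in one of the cases of \cite{GH}. For any other variable, Lipman's description of $\Sing S$ leaves just two possible lists of exponents. There is no need to decide which list belongs to which variable. It is enough to \emph{count} the variables of each kind, and the identity (\ref{count}) does this with one valuation centered at the origin.

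The argument also gives more. The divisors over codimension two components may be left out, arbitrary monomial valuations may be added, and the variables of the series need not be labelled by the centers of their valuations.

Sections \ref{toric}, \ref{qo} and \ref{ess} fix notation and state the results we quote, all of which are also quoted as background in \cite{GH}. No result proved in \cite{GH} is used. The product formula is derived in Section \ref{graded}, and the theorem is proved in Section \ref{proof}, which ends with examples.

\section{Some toric notation}\label{toric}

We write $e_1,\dots,e_d$ for the canonical basis of $\Q^d$, $u^i$ for the $i$-th coordinate of a vector $u$, and $\langle\,,\rangle$ for the standard scalar product. Vectors are ordered coordinatewise, and $u<v$ means $u\le v$ and $u\neq v$. The word \emph{minimal} refers to this order.

Let $M$ be a lattice with $\Z^d\subset M\subset\Q^d$. We put
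\[
N=\{w\in\Z^d\mid \langle w,M\rangle\subset\Z\},\qquad N^+=N\cap\Z^d_{>0},
\]
and we denote by $M_{\ge0}$ and $N_{\ge0}$ the sets of vectors $\ge0$ in $M$ and $N$. A nonzero $w\in N_{\ge0}$ gives the \emph{monomial valuation} of $\C[[M_{\ge0}]]$
\[
\nu_w\Big(\sum c_ux^u\Big)=\min\{\langle w,u\rangle\mid c_u\ne0\}.
\]
To a sequence $\uw=(w_1,\dots,w_p)$ of such vectors we attach the $p\times d$ matrix $W$ with rows $w_1,\dots,w_p$. Thus $Wu=(\langle w_1,u\rangle,\dots,\langle w_p,u\rangle)$, and the columns of $W$ are $We_1,\dots,We_d$.

\section{Quasi-ordinary singularities}\label{qo}

As in \cite{GH} we work with algebroid germs; an analytic germ is replaced by its completion. Let $(S,0)$ be a singular germ defined by an irreducible Weierstrass polynomial $f\in\C[[x_1,\dots,x_d]][y]$ whose discriminant is a monomial times a unit.

\subsection{Characteristic exponents}

We recall some standard facts (see \cite{Lipman}, \cite{GP-semigroup} and \cite[\S2]{PP}). The roots of $f$ are fractional power series, and the difference of two distinct roots is a monomial times a unit. These \emph{characteristic monomials} have exponents $0<\lambda_1<\dots<\lambda_g$ in $\Q^d$, with $g\ge1$. Put
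\[
M_0=\Z^d,\qquad M_j=M_{j-1}+\Z\lambda_j,\qquad n_j=[M_j:M_{j-1}],\qquad M=M_g.
\]
Then $n_j\ge2$ and $\deg f=n_1\cdots n_g$. If $\zeta$ is a root of $f$, the local ring of the germ is $\OS=\C[[x]][\zeta]$, and its normalization is $\C[[M_{\ge0}]]$ (\cite[Proposition 14]{GP-toric}). From now on the notation of Section \ref{toric} refers to this lattice $M$.

By a lemma of Lipman (see \cite[Appendix]{Gau}) we may assume, and we do, that $f$ is \emph{normalized}. This means that
\begin{equation}\label{lex}
(\lambda_1^1,\dots,\lambda_g^1)\ \ge_{\rm lex}\ \cdots\ \ge_{\rm lex}\ (\lambda_1^d,\dots,\lambda_g^d)
\end{equation}
and that $\lambda_1\not\le e_1$. Note that (\ref{lex}) gives $\lambda_1^1>0$.

Define
\begin{equation}\label{rec}
\gamma_1=\lambda_1,\qquad \gamma_{j+1}=n_j\gamma_j+\lambda_{j+1}-\lambda_j\quad(1\le j<g).
\end{equation}
By induction $\gamma_j\equiv\lambda_j$ modulo $M_{j-1}$, so $\gamma_j$ lies in $M_j$ and has order $n_j$ modulo $M_{j-1}$. Moreover
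\begin{equation}\label{chain}
0<\gamma_1<n_1\gamma_1<\gamma_2<n_2\gamma_2<\dots<\gamma_g<n_g\gamma_g.
\end{equation}

\begin{proposition}[Semi-roots; see \cite{GP-semigroup}, \cite{PP}]\label{semiroots}
For $j=1,\dots,g$ there is a monic polynomial $q_j\in\C[[x]][y]$ of degree $n_1\cdots n_{j-1}$ such that $q_j(\zeta)$ is $x^{\gamma_j}$ times a unit of $\C[[M_{\ge0}]]$.
\end{proposition}

One can take for $q_j$ the minimal polynomial of the sum of the terms of $\zeta$ with exponent in $M_{j-1}$.

\subsection{The singular locus}

We call an index $i\in\{1,\dots,d\}$ \emph{simple} if
\begin{equation}\label{simple}
(\lambda_1^i,\dots,\lambda_g^i)=(0,\dots,0,\epsilon_i/n_g)\quad\text{with }\epsilon_i\in\{0,1\}.
\end{equation}
For such an index (\ref{rec}) gives $\gamma_j^i=\lambda_j^i$ for all $j$. Put $Z_i=S\cap\{x_i=0\}$.

\begin{theorem}[{Lipman \cite[Theorem 7.3]{Lipman}; see also \cite[\S3]{PP}}]\label{lipman}
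The irreducible components of $\Sing S$ are the $Z_i$ with $i$ not simple, and the $Z_i\cap Z_k$ with $i\ne k$ both simple and $\epsilon_i=\epsilon_k=1$.
\end{theorem}

\section{The Poincar\'e series of a sequence of monomial valuations}\label{graded}

Let $\uw=(w_1,\dots,w_p)$ be a sequence of nonzero vectors of $N_{\ge0}$ with $w_1\in N^+$. The multigraded ring of \cite[\S4]{GH} is obtained by taking the graded ring of $\OS$ for $\nu_{w_1}$, then the graded ring of the result for the filtration induced by $\nu_{w_2}$, and so on. The induced value of a class is the largest value of a representative. In other words, the component of degree $a\in\Z^p_{\ge0}$ is $J(a)=A_p/B_p$, where $A_0=\OS$, $B_0=0$ and
\begin{equation}\label{AB}
\begin{aligned}
A_k&=B_{k-1}+\{h\in A_{k-1}\mid\nu_{w_k}(h)\ge a_k\},\\
B_k&=B_{k-1}+\{h\in A_{k-1}\mid\nu_{w_k}(h)> a_k\}.
\end{aligned}
\end{equation}
The \emph{Poincar\'e series} of $\uw$ is $P^{\uw}=\sum_a\dim_\C J(a)\,t^a$, where $t^a=t_1^{a_1}\cdots t_p^{a_p}$.

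The next formula is that of \cite[\S5.2]{GH}; the graded ring of a single valuation was computed in \cite{GG}. We deduce it directly from the expansion in semi-roots, a tool taken from \cite{GP-semigroup} and \cite{PP}.

\begin{proposition}\label{product}
We have
\begin{equation}\label{P}
P^{\uw}=\frac{\prod_{j=1}^g\big(1-t^{\,n_jW\gamma_j}\big)}{\prod_{i=1}^d\big(1-t^{We_i}\big)\ \prod_{j=1}^g\big(1-t^{W\gamma_j}\big)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of vectors
\[
\gamma=\alpha+l_1\gamma_1+\dots+l_g\gamma_g,\qquad \alpha\in\Z^d_{\ge0},\quad l_j\in\{0,\dots,n_j-1\}.
\]
This expression is unique, since reducing modulo $M_{g-1},\dots,M_0$ in turn determines $l_g,\dots,l_1$. The element $\phi_\gamma=x^\alpha\prod_jq_j(\zeta)^{l_j}$ is $x^\gamma$ times a unit of $\C[[M_{\ge0}]]$. The polynomials $\prod_jq_j^{l_j}$ are monic, and their degrees are $0,1,\dots,\deg f-1$, each taken once. They therefore give a basis of $\OS$ over $\C[[x]]$, and every $h\in\OS$ is uniquely a possibly infinite sum $\sum_{\gamma\in\Gamma}c_\gamma\phi_\gamma$ with $c_\gamma\in\C$.

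For $h\ne0$ and any nonzero $w\in N_{\ge0}$ we claim that
\begin{equation}\label{value}
\nu_w(h)=\min\{\langle w,\gamma\rangle\mid c_\gamma\ne0\}.
\end{equation}
The inequality $\ge$ is clear. Among the $\gamma$ attaining the minimum, choose one with least sum of coordinates. Then $c_{\gamma'}=0$ for all $\gamma'<\gamma$. So $x^\gamma$ occurs in $c_\gamma\phi_\gamma$ and in no other term of the sum, which proves (\ref{value}).

By (\ref{AB}), (\ref{value}) and induction on $k$, the space $A_k$ (resp.\ $B_k$) consists of the sums involving only those $\gamma$ for which $(\langle w_1,\gamma\rangle,\dots,\langle w_k,\gamma\rangle)$ is lexicographically at least (resp.\ greater than) $(a_1,\dots,a_k)$. Hence the $\phi_\gamma$ with $W\gamma=a$, which are finite in number because $w_1\in N^+$, give a basis of $J(a)$. Thus $P^{\uw}=\sum_{\gamma\in\Gamma}t^{W\gamma}$, and summing over $\alpha$ and the $l_j$ gives (\ref{P}).
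\end{proof}

In particular, reordering $\uw$ only permutes the variables of $P^{\uw}$.

\section{Essential divisors}\label{ess}

The center of $\nu_w$ on $S$ is the intersection of the $Z_i$ with $w^i>0$. Let $N^{\rm sing}$ be the set of nonzero $w\in N_{\ge0}$ for which this center lies in $\Sing S$.

\begin{theorem}[{Ishii \cite[\S4]{Ishii}, Gonz\'alez P\'erez \cite[\S4]{GP-nash}}]\label{nash}
The valuations of the essential divisors over $0$ are the $\nu_w$ with $w$ minimal in $N^+$. Those of the essential divisors over $\Sing S$ are the $\nu_w$ with $w$ minimal in $N^{\rm sing}$.
\end{theorem}

In \cite{GP-nash} the second assertion is phrased with a subset of $N^{\rm sing}$. It consists of the minimal lattice vectors in the union of the relative interiors of the nonregular faces of the positive orthant, and of the barycenters of the regular faces which correspond to components of $\Sing S$. Every element of $N^{\rm sing}$ is greater than or equal to one of these, so the minimal elements are the same.

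\begin{definition}[{\cite[Definition 7.2]{GH}}]\label{series}
The Poincar\'e series $P_{(S,0)}$ is $P^{\uw}$, where $\uw$ lists the vectors of the essential divisors over $0$ and over $\Sing S$.
\end{definition}

Over $\Sing S$ one may list all the essential divisors or, as in \cite[Definition 6.6]{GH}, those whose center is a component of $\Sing S$. A divisor which is essential in both senses may be listed once or twice. What follows is valid for each of these conventions, because the sequence always has these two properties:
\begin{itemize}
\item[(E1)] it contains every minimal element of $N^+$;
\item[(E2)] it contains a positive multiple of $e_i$ for every index $i$ which is not simple.
\end{itemize}
For (E2), note that $Z_i$ is a component of $\Sing S$ by Theorem \ref{lipman}, so the least positive multiple of $e_i$ in $N$ is a minimal element of $N^{\rm sing}$, with center $Z_i$.

\section{The Poincar\'e series and the characteristic monomials}\label{proof}

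\begin{theorem}\label{main}
Let $(S,0)$ be an irreducible quasi-ordinary hypersurface singularity. The series $P_{(S,0)}$ and the normalized characteristic exponents $\lambda_1,\dots,\lambda_g$ determine each other.

More generally, if a sequence $\uw$ as in Section \ref{graded} satisfies {\rm(E1)} and {\rm(E2)}, then $d$ and $\lambda_1,\dots,\lambda_g$ can be computed from $P^{\uw}$ alone, given up to a permutation of its variables.
\end{theorem}

Fix such a sequence $\uw$. We call $We_1,\dots,We_d,W\gamma_1,\dots,W\gamma_g$ the \emph{denominator exponents} of (\ref{P}).

\begin{lemma}\label{gap}
No denominator exponent is of the form $rW\gamma_j$ with $r\in\Q$ and $1<r\le n_j$.
\end{lemma}

\begin{proof}
Since $w_1\in N^+$, the chain (\ref{chain}) shows that $\langle w_1,\gamma_l\rangle$ is smaller than $r\langle w_1,\gamma_j\rangle$ for $l\le j$ and larger for $l>j$. So $W\gamma_l\ne rW\gamma_j$. It remains to rule out $We_i=rW\gamma_j$, that is,
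\begin{equation}\label{absurd}
w^i=r\langle w,\gamma_j\rangle\quad\text{for every $w$ in $\uw$}.
\end{equation}

Suppose that the index $1$ is not simple. By (E2) we can apply (\ref{absurd}) to a positive multiple of $e_1$. As $\gamma_j^1\ge\lambda_1^1>0$, we get $i=1$ and $r\gamma_j^1=1$. The vector $r\gamma_j-e_1$ is then $\ge0$ and orthogonal to $w_1\in N^+$, hence zero. This gives $\lambda_1\le\gamma_j<e_1$, which is impossible because $f$ is normalized.

Suppose that the index $1$ is simple. As $\lambda_1^1>0$, we have $g=1$ and $\lambda_1^1=1/n_1$. The vector $n_1\lambda_1$ is integral, so (\ref{lex}) gives $\lambda_1=(e_1+\dots+e_c)/n_1$ for some $c$, and $c\ge2$ because $f$ is normalized. Choose $k\le c$ with $k\ne i$. By increasing the $k$-th coordinate of $(1,\dots,1)$ until the first $c$ coordinates have sum divisible by $n_1$, we obtain $v\in N^+$ with $v^i=1$. Let $w\le v$ be a minimal element of $N^+$. Then $w^i=1$, and $w$ occurs in $\uw$ by (E1). This contradicts (\ref{absurd}), since $r>1$ and $\langle w,\gamma_1\rangle$ is a positive integer.
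\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The exponents $\lambda_j$ determine the $n_j$, the $\gamma_j$ and $N$. By Theorems \ref{lipman} and \ref{nash} they also determine the vectors of the essential divisors, together with their centers. Hence they determine $P_{(S,0)}$, by (\ref{P}).

For the converse it suffices to prove the second assertion.

\smallskip
\emph{Step 1: the series gives the $n_j$, the $W\gamma_j$ and $W$.}
A series has at most one expression as a finite product $\prod_{a>0}(1-t^a)^{m_a}$ with $m_a\in\Z$. Indeed, if $a$ has least total degree among the vectors with $m_a\ne0$, then the coefficient of $t^a$ in the product is $-m_a$, so a nontrivial product is never $1$.

By Lemma \ref{gap} with $r=n_j$, nothing cancels in (\ref{P}). So $P^{\uw}$ determines the denominator exponents, with their multiplicities, and the vectors $\beta_j=n_jW\gamma_j$, which satisfy $\beta_1<\dots<\beta_g$ by (\ref{chain}). In particular it determines $g$ and $d$. By Lemma \ref{gap} again, $W\gamma_j$ is the largest denominator exponent on the segment joining $0$ to $\beta_j$. This gives $W\gamma_j$ and $n_j$. When one copy of each $W\gamma_j$ is removed, the denominator exponents which remain are the columns of $W$. We thus know $W$ up to a renumbering of $x_1,\dots,x_d$. We fix any numbering, and restore (\ref{lex}) at the end.

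\smallskip
\emph{Step 2: these data give the $\gamma_j$.}
Let $I$ be the set of indices $i$ such that some row $v$ of $W$ is a multiple of $e_i$. For $i\in I$ we know $\gamma_j^i=\langle v,\gamma_j\rangle/v^i$ for all $j$, because $\langle v,\gamma_j\rangle$ is a coordinate of $W\gamma_j$. By (E2) every $i\notin I$ is simple, so that $(\gamma_1^i,\dots,\gamma_g^i)=(0,\dots,0,\epsilon_i/n_g)$ with $\epsilon_i\in\{0,1\}$. All that is left to find is how many of these $\epsilon_i$ vanish.

Let $w$ be minimal among the rows of $W$ with all entries positive. By (E1) it is minimal in $N^+$. If $\epsilon_i=0$, then $e_i\in N$, and therefore $w^i=1$, since otherwise $w-e_i$ would lie in $N^+$. Consequently
\begin{equation}\label{count}
\begin{aligned}
\#\{i\notin I\mid\epsilon_i=0\}&=\sum_{i\notin I}(1-\epsilon_i)\,w^i\\
&=\sum_{i\notin I}w^i-n_g\Big(\langle w,\gamma_g\rangle-\sum_{i\in I}w^i\gamma_g^i\Big),
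\end{aligned}
\end{equation}
and every quantity in the last line is known.

We have now found $\gamma_1,\dots,\gamma_g$ up to one common permutation of the coordinates. Formula (\ref{rec}) gives $\lambda_1,\dots,\lambda_g$ up to the same permutation, and sorting the coordinates according to (\ref{lex}) removes the ambiguity. The order of the variables $t_1,\dots,t_p$ has played no part in the procedure.
\end{proof}

The essential valuations and the spaces (\ref{AB}) do not depend on an equation of $S$. As in \cite{GH}, we recover the following known result (see \cite{Gau}, \cite{PP}, \cite{GG}), which was not used above.

\begin{corollary}
The normalized characteristic monomials are analytic invariants of $(S,0)$.
\end{corollary}

\subsection{Examples}

Let $d=4$ and $\zeta=x_1^{3/2}+x_1^2x_2^{1/2}x_3^{1/2}$. Then $N$ consists of the $w\in\Z^4$ with $w^1$ and $w^2+w^3$ even, and $\Sing S=Z_1\cup(Z_2\cap Z_3)$. The essential divisors have vectors $(2,1,1,1)$, $(2,0,0,0)$ and $(0,1,1,0)$, and
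\[
P_{(S,0)}=\frac{(1-t_1^6t_2^6)(1-t_1^{16}t_2^{14}t_3^2)}{(1-t_1^3t_2^3)(1-t_1^8t_2^7t_3)(1-t_1^2t_2^2)(1-t_1t_3)^2(1-t_1)}.
\]
We now start from this series. The segment from $0$ to $\beta_1=(6,6,0)$ contains the denominator exponents $(2,2,0)$ and $(3,3,0)$, so $W\gamma_1=(3,3,0)$ and $n_1=2$. In the same way $W\gamma_2=(8,7,1)$ and $n_2=2$. The other four factors give
\[
W=\begin{pmatrix}2&1&1&1\\2&0&0&0\\0&1&1&0\end{pmatrix}.
\]
Thus $I=\{1\}$, and the second row gives $\gamma_1^1=3/2$ and $\gamma_2^1=7/2$. With the first row, (\ref{count}) shows that exactly $3-2(8-7)=1$ of $\epsilon_2,\epsilon_3,\epsilon_4$ vanishes. Hence $\gamma_1=(\frac32,0,0,0)$ and $\gamma_2=(\frac72,\frac12,\frac12,0)$, and (\ref{rec}) returns $\lambda_1=(\frac32,0,0,0)$ and $\lambda_2=(2,\frac12,\frac12,0)$.

\begin{remark}
Condition (E2) cannot be dropped: as pointed out in \cite{GP-nash}, the essential divisors over $0$ do not suffice. For instance, the surfaces $y^2=x_1^5$ and $y^2=x_1^4x_2^3$ each have one such divisor, with vectors $(2,1)$ and $(1,2)$, and both give the series
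\[
\frac{1-t^{10}}{(1-t)(1-t^2)(1-t^5)}.
\]
Nor can (E1) be weakened to ask for just one minimal element of $N^+$. For the threefolds $y^4=x_1x_2$ and $y^2=x_1x_2x_3$ every index is simple, and the respective minimal vectors $(2,2,1)$ and $(2,1,1)$ both give
\[
\frac{1-t^4}{(1-t)^2(1-t^2)^2}.
\]
\end{remark}

\end{document}
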